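\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal assumptions for the quenched LDP]{Optimal assumptions for the process-level quenched large deviation principle for random walk in random environment}
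\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a walk with finitely many possible steps in an elliptic ergodic environment on $\Z^d$. We prove that the quenched level 3 large deviation principle needs no moment assumption if the environment is i.i.d.\ or if $d=1$. In a general ergodic environment it holds when the logarithms of the transition probabilities lie in the Lorentz space $L^{d,1}$, and for directed walks $L^{d-1,1}$ is enough. We show that these conditions are optimal for every set of steps. At level 1 the condition $L^{d-1,1}$ always suffices.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in random environment (RWRE) on $\Z^d$ is specified by two pieces of data. The first is a compact metric space $\Omega$, with a group $\{T_x:x\in\Z^d\}$ of homeomorphisms and an invariant ergodic Borel probability measure $\P$. The second is a finite set of steps $\cR\subset\Z^d$, with a measurable map $\w\mapsto(\pi_{0,z}(\w))_{z\in\cR}$ into the set $\mathcal P$ of probability vectors on $\cR$. Put $\pi_{x,x+z}(\w)=\pi_{0,z}(T_x\w)$. The \emph{quenched} law $P_x^\w$ is the law of the Markov chain $(X_n)$ with these transition probabilities and $X_0=x$. Its steps are $Z_n=X_n-X_{n-1}$. The basic example is $\Omega=\mathcal P^{\Z^d}$ with a product measure.

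Probability measures $Q_n$ on a metric space satisfy the \emph{large deviation principle} (LDP) with a lower semicontinuous rate function $I$ if, for all open $O$ and closed $F$,
\[
\varliminf n^{-1}\log Q_n(O)\ge-\inf_OI,\qquad \varlimsup n^{-1}\log Q_n(F)\le-\inf_FI .
\]
For RWRE, level 1 concerns $X_n/n$ and level 2 the empirical measure of $(T_{X_k}\w,Z_{k+1})$. Level 3, which contains the other two, concerns the empirical process
\[
R_n=n^{-1}\sum_{k=0}^{n-1}\delta_{T_{X_k}\w,\,Z_{k+1,\infty}},\qquad Z_{i,j}=(Z_i,\dots,Z_j).
\]

The existing quenched LDPs for elliptic walks in these general environments restrict the size of
\[
W(\w)=\max_{z\in\cR}|\log\pi_{0,z}(\w)| .
\]
At level 1, Greven and den Hollander \cite{GH} and Comets, Gantert and Zeitouni \cite{CGZ} treated $d=1$. Zerner \cite{Z} treated nestling i.i.d.\ environments with $W\in L^d$, and Varadhan \cite{V} uniformly elliptic ergodic ones. Rosenbluth \cite{Ro} at level 1, Yilmaz \cite{Y} at level 2, and Rassoul-Agha and Sepp\"al\"ainen \cite{RS} at level 3 allowed ergodic environments with $W\in L^p$ for some $p>d$, provided the walk can reach every site. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} proved the level 3 LDP for any $\cR$ when $W$ belongs to a class $\mathcal L$. This class contains the bounded functions, $L^1$ if $d=1$, and $L^p$ with $p>d$ under independence or exponential mixing. It is also the hypothesis of the shape theorem in \cite{JNR}. For related models there are results that allow forbidden moves: see Mourrat \cite{M} on i.i.d.\ potentials and Berger, Mukherjee and Okamura \cite{BMO} on percolation clusters.

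We determine what has to be assumed about $W$ at level 3. For i.i.d.\ environments, and for all ergodic environments on $\Z$, nothing has to be assumed. For ergodic environments with $d\ge2$ we find the exact tail condition. It depends on whether the walk can make loops, and for nearest-neighbor walks it is strictly stronger than the exact condition at level 1.

The upper bounds of \cite{Ro,Y,RS,RSY} come from the method of Kosygina, Rezakhanlou and Varadhan \cite{KRV}, in which moments are used to show that a corrector is sublinear. Our proof has no corrector. We turn point-to-point polymer measures into invariant measures, and combine this with subadditivity, which was used at level 1 in \cite{Z,V}. Loop erasure then reduces the upper bound to a geometric statement: a long self-avoiding path can be left cheaply for a typical site.

Several ideas are borrowed. The space $L^{d,1}$ was identified by Boivin and Derriennic \cite{BD} as the optimal one for the ergodic theorem for cocycles; see also \cite{Bo}. Gaining one dimension by restricting to hypersurfaces is an idea familiar from Bella and Sch\"affner \cite{BS}, and we spread out paths with P\'olya's urn as in \cite{LP}. Working with a set of good sites in the absence of moments goes back to Cox and Durrett \cite{CD}. Our good sites are defined through the hierarchy of islands of G\'acs \cite{G}, in the form given by Durand, Romashchenko and Shen \cite{DRS}.

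We use the following conventions. The norm $|\cdot|$ is Euclidean, $B_r=\{x\in\Z^d:|x|\le r\}$, and $R=\max_{z\in\cR}|z|$. For a function $g$ on $\Omega$ we write $g_x=g(T_x\w)$. The integral of $f$ against $\mu$ is $\mu(f)$ or $E^\mu[f]$, and $\|f\|$ is the supremum norm. The constant $C$ may change from line to line.

\section{Main results}

Throughout the paper we assume
\begin{equation}\label{ell}
\cR\text{ generates the group }\Z^d,\qquad \P\{\pi_{0,z}>0\}=1\text{ for all }z\in\cR .
\end{equation}
The first requirement is a normalization, and the second is ellipticity. For $d\ge2$ define
\[
d_*=\begin{cases} d&\text{if $0$ lies in the convex hull of }\cR\setminus\{0\},\\ d-1&\text{otherwise.}\end{cases}
\]
Thus $d_*=d$ for nearest-neighbor walks, and $d_*=d-1$ for directed and space-time walks. For $k\ge1$, the Lorentz condition $W\in L^{k,1}$ means
\[
\int_0^\infty\P\{W>t\}^{1/k}\,dt<\infty .
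\]
We have $L^{1,1}=L^1$, and $L^p\subset L^{k,1}\subset L^k$ for $p>k$.

The rate function is that of \cite{RS}. Let $S(\w,z_{1,\infty})=(T_{z_1}\w,z_{2,\infty})$ be the shift on $\Omega\times\cR^\N$. An $S$-invariant probability measure $\mu$ has a unique invariant extension $\bar\mu$ to $\Omega\times\cR^\Z$. Write $\eta_-=(\w,Z_{-\infty,0})$ for the past, $q_\mu(z\mid\eta_-)=\bar\mu\{Z_1=z\mid\eta_-\}$, and $\mu_0$ for the marginal on $\Omega$. Set
\[
H(\mu)=\begin{cases}\displaystyle E^{\bar\mu}\Big[\log\frac{q_\mu(Z_1\mid\eta_-)}{\pi_{0,Z_1}(\w)}\Big]&\text{if $\mu$ is $S$-invariant and }\mu_0\ll\P,\\ \infty&\text{otherwise.}\end{cases}
\]
The expectation is a relative entropy of two measures that depend affinely on $\mu$, so $H$ is convex. For continuous $f$ let $H^*(f)=\sup_\mu\{\mu(f)-H(\mu)\}$, and let $H^{**}(\mu)=\sup_f\{\mu(f)-H^*(f)\}$. Then $H^{**}$ is the lower semicontinuous regularization of $H$ in the weak topology.

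\begin{theorem}\label{main}
Assume \eqref{ell} and one of the following.
\begin{itemize}
\item[(a)] $d=1$.
\item[(b)] $d\ge2$ and the field $(W_x)_{x\in\Z^d}$ has a finite range of dependence.
\item[(c)] $d\ge2$ and $W\in L^{d_*,1}$.
\end{itemize}
Then for $\P$-a.e.\ $\w$ the laws $P_0^\w\{R_n\in\cdot\}$ satisfy the LDP with rate function $H^{**}$.
\end{theorem}

In particular the LDP holds in every elliptic i.i.d.\ environment. The level 1 LDP follows by contraction, but it also holds under a weaker condition than (c).

\begin{theorem}\label{level1}
Assume \eqref{ell}, $d\ge2$ and $W\in L^{d-1,1}$. Then for $\P$-a.e.\ $\w$ the laws $P_0^\w\{X_n/n\in\cdot\}$ satisfy the LDP with rate function $I(v)=\inf\{H^{**}(\mu):E^\mu[Z_1]=v\}$.
\end{theorem}

The next theorem shows that no weaker bound on the tail of $W$ will do.

\begin{theorem}\label{sharp}
Let $d\ge2$, let $\cR$ generate $\Z^d$, and let $G$ be a finite nonnegative random variable.
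\begin{itemize}
\item[(a)] Suppose $G\notin L^{d_*,1}$. Then there is an ergodic environment that satisfies \eqref{ell}, has continuous transition probabilities, and has $\P\{W>t\}\le P\{G>t\}$ for all large $t$, with the following property. For $\P$-a.e.\ $\w$ there is no LDP at level 2 or 3, with any rate function.
\item[(b)] Suppose $\cR=\{\pm e_1,\dots,\pm e_d\}$ and $G\notin L^{d-1,1}$. Then there is such an environment in which, for $\P$-a.e.\ $\w$, there is no LDP at level 1.
\end{itemize}
\end{theorem}

\begin{remark}
Taking $P\{G>t\}=(t\log t)^{-d}$ for large $t$ shows that the assumption $p>d$ of \cite{RS} cannot be replaced by $p=d$. For a nearest-neighbor walk on $\Z^2$, a first moment of $W$ gives the level 1 LDP, while a second moment does not give the level 2 LDP. For a directed walk on $\Z^2$, the exact condition at level 3 is $\E W<\infty$.
\end{remark}

\begin{remark}
Ellipticity cannot simply be dropped from Theorem \ref{main}(b). Let the $\pi_{x,\cdot}$ be independent point masses at uniformly chosen neighbors. Then the walk falls into a cycle and $R_n$ has a limit that depends on $\w$, so there is no nonrandom rate function. We do not treat infinite $\cR$ or noncompact $\Omega$, and at level 1 we prove optimality only for nearest-neighbor steps.
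\end{remark}

\section{Path costs and setting the stage for the proofs}

A \emph{path} $\gamma=(x_0,\dots,x_n)$ always has its steps $z_i=x_i-x_{i-1}$ in $\cR$. Write $|\gamma|=n$ and $\pi(\gamma)=\prod_i\pi_{x_{i-1},x_i}$. For a function $f$ on $\Omega\times\cR^\ell$, $\ell\ge1$, put
\[
f(\gamma)=\sum_{k=0}^{n-\ell}f(T_{x_k}\w,z_{k+1,k+\ell}).
\]
Then $|nR_n(f)-f(X_{0,n})|\le\ell\|f\|$. The \emph{cost} of a path is
\[
c(\gamma)=|\gamma|-\log\pi(\gamma),
\]
and $c(x,y)$ is the least cost of a path from $x$ to $y$. Let $\cG_+$ be the set of finite sums of elements of $\cR$, including $0$. By \eqref{ell}, almost surely $c(x,y)<\infty$ if and only if $y-x\in\cG_+$. Let $D_n\subset B_{Rn}$ be the set of sites that can be reached from $0$ in at most $n$ steps.

We use the theorems of Birkhoff, Kac and Kingman, and Wiener's ergodic theorem \cite{K}. The last says that for $g\in L^1(\P)$ the averages of $g_x$ over $B_n$ converge a.s.\ to $\E g$, and that their supremum $g^*$ satisfies $\P\{g^*>a\}\le C\E|g|/a$. We also need the following fact.

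\begin{lemma}\label{reach}
If $\P(A)>0$, then for a.e.\ $\w$ there are $x,x'\in\cG_+$ with $T_x\w\in A$ and $T_{-x'}\w\in A$.
\end{lemma}

\begin{proof}
The set $A'=\bigcup_{x\in\cG_+}T_x^{-1}A$ satisfies $T_z^{-1}A'\subset A'$ for $z\in\cR$. It is therefore invariant up to null sets, and $\P(A')=1$. The same argument applies to $-\cR$.
\end{proof}

The lower bound needs no assumption beyond \eqref{ell}.

\begin{theorem}\label{lower}
For $\P$-a.e.\ $\w$ and all open $O$, $\varliminf n^{-1}\log P_0^\w\{R_n\in O\}\ge-\inf_OH$.
\end{theorem}

The upper bound is derived from two geometric conditions. A \emph{gauge} for a unit vector $u$ is an a.s.\ finite measurable function $g\ge0$ on $\Omega$ for which there are $\theta,r>0$ such that, almost surely,
\begin{equation}\label{gauge}
c(x,y)\le(g_x+g_y)|y-x|\quad\text{whenever }|y-x|\ge r\text{ and }\Big|\frac{y-x}{|y-x|}-u\Big|<\theta .
\end{equation}

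\begin{itemize}
\item[(A)] There is a nonempty open convex cone $\cK$ in which every unit vector has a gauge, and almost surely $\max\{\dist(y,\cK):c(0,y)\le n\}=o(n)$.
\end{itemize}
Under (A), fix a unit vector $u_0\in\cK$ and a gauge $g^0$ for it. Given $\e$, $K$ and $n$, call $x$ an \emph{exit} if $c(x,y)\le\e n$ for some $y$ with $g^0_y\le K$.
\begin{itemize}
\item[(B)] For each $\e>0$ there is $K$ such that, almost surely for all large $n$, every self-avoiding path in $D_n$ with at least $\e n$ steps contains an exit.
\end{itemize}
In one dimension we will also meet the degenerate case
\begin{itemize}
\item[(C)] $d=1$ and almost surely $c(0,y)/|y|\to\infty$ as $|y|\to\infty$.
\end{itemize}

\begin{theorem}\label{upper}
Assume {\rm(A)} and {\rm(B)}, or assume {\rm(C)}. Then for each continuous $f$ on $\Omega\times\cR^\ell$ and $\P$-a.e.\ $\w$,
\begin{equation}\label{free}
\varlimsup n^{-1}\log E_0^\w\big[e^{nR_n(f)}\big]\le H^*(f).
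\end{equation}
\end{theorem}

These two theorems are proved in Sections \ref{s:lower} and \ref{s:upper}. Section \ref{s:proofs} checks their hypotheses and proves Theorems \ref{main} and \ref{level1}. Section \ref{s:sharp} contains the counterexamples.

\section{Lower bound}\label{s:lower}

We prove Theorem \ref{lower}. The topology has a countable base, so we may fix $O$ and $\mu\in O$ with $H(\mu)<\infty$, and prove the almost sure lower bound $-H(\mu)$. Choose a continuous $f:\Omega\times\cR^\ell\to\R^r$ such that $O\supset\{\nu:|\nu(f)-\mu(f)|<1\}$, and put $\Sigma_n=f(X_{0,n})$. Let $\cA$ be the set of $(a,h)\in\R^r\times\R$ such that, for every $\e>0$ and a.e.\ $\w$,
\begin{equation}\label{attain}
P_0^\w\{|\Sigma_n-na|\le\e n\}\ge e^{-n(h+\e)}\quad\text{for all large }n.
\end{equation}
The set $\cA$ is closed, and we must show that it contains $(\mu(f),H(\mu))$. If \eqref{attain} holds on a set of positive $\P$-measure, then it holds almost surely with $2\e$ in place of $\e$. Indeed, by Lemma \ref{reach} and \eqref{ell} the walk can first move to a site from which \eqref{attain} holds.

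Let $\varphi=\log(q_\mu(Z_1\mid\eta_-)/\pi_{0,Z_1})$, which is in $L^1(\bar\mu)$. The Birkhoff averages of $(f,\varphi)$ under $\bar\mu$ converge to a random vector $\Xi$ with mean $(\mu(f),H(\mu))$. This mean lies in the closed convex hull of the support $\mathcal S$ of the law of $\Xi$. So it is enough to prove that
\[
\mathcal S\subset\cA\qquad\text{and}\qquad t\mathcal S+(1-t)\cA\subset\cA\quad\text{for }0<t<1.
\]

Let $(a,h)\in\mathcal S$, $(a',h')\in\cA$ and $0<\e<t$. Let $N(\w)$ be the time from which \eqref{attain} holds for $(a',h')$. Since $\mu_0\ll\P$, $N$ is finite $\mu_0$-a.s. By Birkhoff's theorem, for $N_0$ large enough the following event $U$ has positive $\bar\mu$-measure: $|\Xi-(a,h)|<\e$, and the set $\{m:N(T_{X_m}\w)\le N_0\}$ has a positive density. Define
\[
U_m=\Big\{|\Sigma_m-ma|\le\e m,\quad\sum_{k<m}\varphi\circ S^k\le m(h+\e),\quad N(T_{X_m}\w)\le N_0\Big\}.
\]
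This event depends only on $\eta_-$ and $Z_{1,m}$. Almost surely on $U$, for all large $n$, $U_m$ occurs for some $m\in[(t-\e)n,tn]$.

Fix a typical $\eta_-$ with $\bar\mu(U\mid\eta_-)>0$. For all large $n$ there is an $m$ in this interval with $\bar\mu(U_m\mid\eta_-)\ge n^{-2}$. Given $\eta_-$, the likelihood ratio of $Z_{1,m}$ with respect to $P_0^\w$ is $\exp\sum_{k<m}\varphi\circ S^k$. Hence the $m$-step paths that realize $U_m$ have $P_0^\w$-probability at least $n^{-2}e^{-m(h+\e)}$. From the end of any such path, \eqref{attain} for $(a',h')$ applies to the remaining $n-m\ge N_0$ steps.

The Markov property now gives \eqref{attain} for $t(a,h)+(1-t)(a',h')$, with $C\e$ in place of $\e$, where $C$ depends only on $a,h,a',h'$. This holds on a set of $\w$ with positive $\mu_0$-measure, and hence with positive $\P$-measure. The second inclusion follows. For the first, use the same argument with $m=n$ and no condition on $N$. \qed

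\section{Upper bound}\label{s:upper}

Fix $f$ as in Theorem \ref{upper}. By adding a constant we may assume $f\ge0$. Fix real numbers $\lambda$ and $a>0$ with $\lambda-a\ge H^*(f)$, and put $L=1+|\lambda|+\|f\|$. Define
\[
w(\gamma)=\pi(\gamma)e^{f(\gamma)-\lambda|\gamma|},\qquad \cZ_k(x,y)=\sum_{\gamma:x\to y,\ |\gamma|=k}w(\gamma).
\]
If $\gamma\gamma'$ denotes concatenation, then
\begin{equation}\label{weights}
w(\gamma)w(\gamma')\le w(\gamma\gamma')\le e^{\ell\|f\|}w(\gamma)w(\gamma'),\qquad e^{-Lc(\gamma)}\le w(\gamma)\le\pi(\gamma)e^{L|\gamma|}.
\end{equation}
Our goal is to show that the paths with $n$ steps from $0$ have total weight at most $e^{o(n)}$. The entropy enters only through the next lemma.

\begin{lemma}\label{tower}
Let $\Q\ll\P$ be a probability measure, and let $\xi:\Omega\to\Z^d$ and $\tau:\Omega\to\N$ be measurable. Suppose that $\vartheta\w=T_{\xi(\w)}\w$ is an invertible measure-preserving transformation of $(\Omega,\Q)$ and that $\bar\tau=E^\Q[\tau]<\infty$. Then $E^\Q[\log\cZ_\tau(0,\xi)]\le-a\bar\tau$.
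\end{lemma}

\begin{proof}
Write $\cZ=\cZ_\tau(0,\xi)\le e^{L\tau}$. We may assume $\cZ>0$ $\Q$-a.s. Let $p_\w=w/\cZ$, a probability measure on the paths with $\tau(\w)$ steps from $0$ to $\xi(\w)$. Sample $\w$ from $\Q$, and then independent paths $\gamma^j$, $j\in\Z$, with laws $p_{\vartheta^j\w}$. Concatenate their steps so that $\gamma^0$ occupies positions $1,\dots,\tau(\w)$. This defines a measure $\nu$ on $\Omega\times\cR^\Z$ that is invariant under $S^\tau$. Hence
\[
\bar\mu(\cdot)=\bar\tau^{-1}E^\nu\Big[\sum_{k<\tau}\one\{S^k(\w,Z)\in\cdot\}\Big]
\]
is $S$-invariant. Let $\mu$ be its marginal on $\Omega\times\cR^\N$. Then $\mu_0\ll\P$, because $\P$ is invariant and $\Q\ll\P$.

Let $q(\gamma\mid\eta_-)$ be the probability that the chain with kernel $q_\mu$, started from $\eta_-$, follows $\gamma$. By the definition of $\bar\mu$,
\[
\bar\tau H(\mu)=E^\nu[\log q(\gamma^0\mid\eta_-)-\log\pi(\gamma^0)],\qquad \bar\tau\mu(f)\ge E^\nu[f(\gamma^0)].
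\]
Under $\nu$, the conditional law of $\gamma^0$ given $\eta_-$ is $p_\w$. Nonnegativity of relative entropy gives $E^\nu[\log q(\gamma^0\mid\eta_-)]\le E^\nu[\log p_\w(\gamma^0)]$. Both sides lie in $[-\bar\tau\log|\cR|,0]$. Therefore
\[
E^\Q[\log\cZ]=E^\nu[\log w(\gamma^0)-\log p_\w(\gamma^0)]\le\bar\tau(\mu(f)-H(\mu)-\lambda)\le-a\bar\tau.\qedhere
\]
\end{proof}

We apply this first to loops and then to rays.

\begin{lemma}\label{loops}
There is a constant $C_1$ such that, almost surely for all $x$ and $j$, the paths from $x$ whose loop erasure has at most $j$ steps have total weight at most $C_1^{j+1}$.
\end{lemma}

\begin{proof}
Almost surely $\cZ_k(x,x)\le e^{-ak}$ for all $k$ and $x$. Otherwise, for some $k$, Lemma \ref{tower} would fail with $\xi=0$, $\tau=k$ and $\Q=\P(\,\cdot\mid\cZ_k(0,0)>e^{-ak})$. So the loops at any site have total weight at most $(1-e^{-a})^{-1}$. A path whose loop erasure has $i$ steps is a concatenation of $i+1$ loops, possibly trivial, and $i$ single steps. The claim follows from \eqref{weights}.
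\end{proof}

\begin{lemma}\label{rays}
Let $v\in\Z^d\setminus\{0\}$ and $\P(A)>0$. Suppose that $c(0,mv)\le K_1m$ whenever $m\ge1$ and $\w,T_{mv}\w\in A$. Let $m_1<m_2<\cdots$ be the times $m\ge1$ with $T_{mv}\w\in A$. Then for a.e.\ $\w\in A$ we have $m_{j+1}/m_j\to1$ and, for every $\kappa$,
\[
\varlimsup_{j\to\infty}m_j^{-1}\log\max_{1\le k\le\kappa m_j}\cZ_k(0,m_jv)\le0 .
\]
\end{lemma}

\begin{proof}
The map $\w\mapsto T_{m_1v}\w$ is invertible and preserves $\P(\cdot\mid A)$, and $m_1$ is integrable by Kac's theorem. So $m_j/j$ has a finite positive limit. It suffices to treat integers $\kappa\ge K_1$. Let $\Gamma_j$ be the logarithm in the display. By \eqref{weights}, $\Gamma_j$ is superadditive for the induced map and $|\Gamma_j|\le L\kappa m_j$. By Kingman's theorem, $\Gamma_j/j$ converges a.s.\ and in $L^1$ to an invariant function $\Gamma$.

Suppose $\{\Gamma>0\}$ has positive measure, and let $\Q$ be $\P$ conditioned on this set. Then $E^\Q[\Gamma_j]>0$ for some $j$. This contradicts Lemma \ref{tower} with $\xi=m_jv$ and $\tau$ the least maximizing $k$.
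\end{proof}

\begin{lemma}\label{p2p}
Assume {\rm(A)} and fix $K$ with $\P\{g^0\le K\}>0$. Almost surely, for all sequences $n_i\to\infty$, $k_i\le n_i$ and $y_i\in\Z^d$ with $g^0_{y_i}\le K$ and $\dist(y_i,\cK)=o(n_i)$,
\[
\varlimsup n_i^{-1}\log\cZ_{k_i}(0,y_i)\le0 .
\]
\end{lemma}

\begin{proof}
For each rational direction in $\cK$ choose a gauge $g$, and a lattice vector $v$ in that direction whose length is at least the $r$ of \eqref{gauge}. Choose $K'$ so that $A_v=\{g^0\le K,\ g\le K'\}$ has positive probability. Lemma \ref{rays} applies to $v$ and $A_v$. By Lemma \ref{reach}, almost surely for each of these countably many $v$ there is a site $x$ such that $c(x,0)<\infty$, $T_x\w\in A_v$, and the conclusion of Lemma \ref{rays} holds at $T_x\w$. Fix such an $\w$.

Suppose that $\cZ_{k_i}(0,y_i)\ge e^{\beta n_i}$ along a subsequence, for some $\beta>0$. Then $|y_i|\le Rn_i$, so we may assume $y_i/n_i\to\zeta\in\overline\cK$. Let $\delta>0$, and let $\mathcal V$ be the open cone of directions allowed in \eqref{gauge} for $g^0$. Since $\zeta+tu_0\in\cK$ for $t>0$, there is a nonzero rational $\zeta'\in\cK$ with $\zeta'-\zeta\in\mathcal V$ and $|\zeta'-\zeta|<\delta$. Write $\zeta'=sv$ with $s>0$ and $v$ as above, and let $x$ be the corresponding site.

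Choose integers $m(i)$ with $T_{x+m(i)v}\w\in A_v$ and $m(i)/n_i\to s$. For large $i$, \eqref{gauge} gives $c(y_i,x+m(i)v)\le2K\delta n_i$. Attach cheapest paths from $x$ to $0$ and from $y_i$ to $x+m(i)v$. By \eqref{weights}, for some $k=O(m(i))$,
\[
\log\cZ_k(x,x+m(i)v)\ge-Lc(x,0)+\beta n_i-2LK\delta n_i .
\]
Lemma \ref{rays} forces $\beta\le2LK\delta$, which is false for small $\delta$.
\end{proof}

If $x$ is an exit and $y$ is the site in the definition of an exit, then \eqref{weights} gives
\begin{equation}\label{exit}
\cZ_k(0,x)\le e^{L\e n}\cZ_{k'}(0,y)\quad\text{for some }k'\le k+\e n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $M=1+L+\log|\cR|$. The $n$-step paths from $0$ with cost greater than $Mn$ have total weight at most $|\cR|^ne^{(L+1-M)n}=1$. It remains to consider the other paths. Fix $\e\in(0,1)$ and let $n$ be large.

Under (C) these paths stay in $[-\e n/2,\e n/2]$. Their loop erasures have at most $\e n$ steps, so their total weight is at most $C_1^{\e n+1}$.

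Under (A) and (B), take $K$ from (B), large enough that $\P\{g^0\le K\}>0$. Split each path as $\gamma'\gamma''$ at its last visit to an exit, with $\gamma'$ trivial if there is none. By (B), the loop erasure of $\gamma''$ has at most $\e n+1$ steps. So for each $\gamma'$, the possible $\gamma''$ have total weight at most $C_1^{\e n+2}$.

A nontrivial $\gamma'$ has $k\le n$ steps and ends at an exit $x\in B_{Rn}$ with $c(0,x)\le Mn$. The site $y$ in \eqref{exit} has $c(0,y)\le(M+1)n$, so $\dist(y,\cK)=o(n)$ by (A). By Lemma \ref{p2p}, $\cZ_k(0,x)\le e^{L\e n+o(n)}$, uniformly over the polynomially many pairs $(k,x)$.

In both cases the total weight is at most $e^{C\e n+o(n)}$, with $C$ independent of $\e$. Hence the left side of \eqref{free} is at most $\lambda$, and $\lambda>H^*(f)$ was arbitrary.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{level1}}\label{s:proofs}

Let $\cK_\cR$ be the interior of the convex cone generated by $\cR$. With $\cK=\cK_\cR$, the second half of (A) is automatic. There is a vector $z_*$ such that
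\begin{equation}\label{semigroup}
(z_*+\overline{\cK_\cR})\cap\Z^d\subset\cG_+ .
\end{equation}
To see this, write a lattice point of the cone as $\sum_zt_zz$ with $t_z\ge0$. It differs from $\sum_z\lfloor t_z\rfloor z$ by one of finitely many lattice vectors, each an integer combination of $\cR$. So a large multiple of $\sum_{z\in\cR}z$ serves as $z_*$.

\begin{lemma}\label{curves}
For each unit vector $u\in\cK_\cR$ there are $\theta\in(0,1/2)$ and $r,\rho,C$ with the following property. Put $\widetilde W(\zeta)=1+\max\{W_x:|x-\zeta|\le\rho\}$ for $\zeta\in\R^d$. If $\sigma:[0,l]\to\R^d$ is Lipschitz, has endpoints in $\Z^d$, and satisfies $l\ge r$ and $|\sigma'-u|\le\theta$ a.e., then
\[
c(\sigma(0),\sigma(l))\le C\int_0^l\widetilde W(\sigma(t))\,dt .
\]
\end{lemma}

\begin{proof}
Choose $\theta$ so that the ball of radius $3\theta$ about $u$ lies in $\cK_\cR$. Cut $[0,l]$ into intervals with lengths in $[r,2r]$, and round the images of the division points to $\Z^d$. If $r$ is large, the resulting increments lie in $\cG_+$ by \eqref{semigroup}. They range over a finite set, so we can fix a path for each. If $\rho$ is large, each of these paths costs at most $C\widetilde W(\sigma(t))$ for every $t$ in its interval.
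\end{proof}

\begin{lemma}\label{L1}
If $\E W<\infty$, then {\rm(A)} holds with $\cK=\cK_\cR$.
\end{lemma}

\begin{proof}
Fix $u$ and the constants of Lemma \ref{curves}. By Wiener's theorem,
\[
g=\sup_{s>0}s^{-d}\int_{|\zeta|\le s}\widetilde W(\zeta)\,d\zeta
\]
is a.s.\ finite. Let $y-x=lu'$ with $l=|y-x|\ge r$ and $|u'-u|<\theta/2$. Apply Lemma \ref{curves} to $\sigma(t)=x+tu'+\min(t,l-t)\zeta$, and average over $\zeta$ in the ball of radius $\theta/4$. For $t\le l/2$ the point $\sigma(t)$ is uniform on a ball of radius $\theta t/4$ that lies within distance $2t$ of $x$. So the average of $\widetilde W(\sigma(t))$ is at most $Cg_x$. For $t\ge l/2$ it is likewise at most $Cg_y$. Thus a multiple of $g$ is a gauge.
\end{proof}

The next lemma is the only place where the Lorentz condition is used.

\begin{lemma}\label{urn}
Let $d\ge2$, $k\in\{d-1,d\}$ and $W\in L^{k,1}$. For each $\e\in(0,1)$ there is $K$ such that the following holds almost surely for all large $n$. If $k=d$, every site of $B_{2Rn}$ is an exit. If $k=d-1$, every path in $B_{2Rn}$ of diameter at least $\e n$ contains an exit.
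\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_d\in\cR$ of $\R^d$. If $k=d$, let $N=1$ and let $x_1$ be the given site. If $k=d-1$, then one of the coordinates in this basis takes $N\ge\e n/C$ distinct values along the given path. Say it is the last one, and choose sites $x_1,\dots,x_N$ of the path with distinct last coordinates. In both cases $N\ge\e n^{d-k}/C$, and the sets $O_i=x_i+\sum_{j\le k}\Z_+b_j$ are disjoint.

Let $Y_t\in\Z_+^k$ be P\'olya's urn: $Y_0=0$, and $Y_{t+1}=Y_t+e_j$ with probability $(Y_t^j+1)/(t+k)$. Then $Y_t$ is uniform on $\{m\in\Z_+^k:|m|_1=t\}$, so it takes each value with probability at most $C(1+t)^{1-k}$. Fix $\delta\in(0,1/2)$ and put $n'=\lceil\delta n\rceil$. Take $i$ uniform on $\{1,\dots,N\}$ and $\tau$ uniform on $\{n',\dots,2n'-1\}$, with $i$, $\tau$ and $Y$ independent. The random path
\[
\xi_t=x_i+\sum_{j\le k}Y_t^jb_j,\qquad0\le t\le\tau,
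\]
stays in $B_{4Rn}$, and for every $y$,
\begin{equation}\label{spread}
P\{\xi_\tau=y\}\le C\e^{-1}\delta^{-k}n^{-d}.
\end{equation}
For finite $F'\subset\Z_+^k$ we have $\sum_{m\in F'}(1+|m|_1)^{1-k}\le C|F'|^{1/k}$, because the sum is largest when $F'$ consists of the points closest to $0$. By this bound and concavity, the expected number of visits of $\xi$ to a finite set $F$ is at most
\[
\frac CN\sum_{i=1}^N|F\cap O_i|^{1/k}\le C(|F|/N)^{1/k}.
\]
Put $p_n(s)=n^{-d}\,|\{x\in B_{4Rn}:W_x>s\}|$. For every $s_0>0$, the expected cost of $\xi$ is therefore at most
\begin{equation}\label{meancost}
2n'(1+s_0)+C\e^{-1/k}\,n\int_{s_0}^\infty p_n(s)^{1/k}\,ds .
\end{equation}

Almost surely, the last integral converges to $C\int_{s_0}^\infty\P\{W>s\}^{1/k}ds$. For $k=1$ this is the ergodic theorem for $(W-s_0)^+$. For $k>1$, the maximal inequality gives
\[
\E\Big[\sup_np_n(s)^{1/k}\Big]\le\int_0^\infty\min\big(1,Ct^{-k}\P\{W>s\}\big)\,dt\le C\,\P\{W>s\}^{1/k}.
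\]
So $\sup_np_n(s)^{1/k}$ is a.s.\ integrable in $s$, and dominated convergence applies.

Choose $s_0$ and then $\delta$ so that \eqref{meancost} is at most $\e n/2$ for large $n$. By \eqref{spread} and the ergodic theorem, we can then choose $K$ so that $P\{g^0_{\xi_\tau}>K\}<1/2$ for large $n$. Neither bound depends on the $x_i$. With positive probability $\xi$ costs at most $\e n$ and ends in $\{y:g^0_y\le K\}$. So one of the $x_i$ is an exit.
\end{proof}

The proof of the following lemma is deferred to Appendix \ref{a:iid}.

\begin{lemma}\label{iid}
If $d\ge2$ and $(W_x)$ has a finite range of dependence, then {\rm(A)} and {\rm(B)} hold.
\end{lemma}

\begin{lemma}\label{one}
If $d=1$, then either {\rm(A)} and {\rm(B)} hold, or {\rm(C)} holds.
\end{lemma}

\begin{proof}
We first show that either $u=1$ has a gauge, or almost surely $c(0,y)/y\to\infty$ as $y\to+\infty$. The second alternative holds if $\cR$ has no positive step. Otherwise, by \eqref{semigroup}, there is an integer $r\ge R$ such that $\cG_+$ contains all integers $y\ge r$. Choose $K$ so that
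\[
A=\{c(0,x)\le K\text{ and }c(-x,0)\le K\text{ for }r\le x\le2r\}
\]
has positive probability. Let $y_0<y_1<\cdots$ be the nonnegative sites with $T_y\w\in A$. Put $J=3r$ and $\zeta_i=c(y_i,y_{i+J})$. By the ergodic theorem $y_{i+1}/y_i\to1$, and $y^{-1}\sum_{i:y_i\le y}\zeta_i$ converges a.s.\ to a constant $m\le\infty$.

Suppose $m<\infty$. For $i\ge J$ we have $c(0,y_i)\le\max_{J\le j<2J}c(0,y_j)+\sum_{j\le i}\zeta_j$. So $g'=\sup_{y_i\ge r}c(0,y_i)/y_i$ is a.s.\ finite. Let $y^-$ be the last site $y\le-r$ with $T_y\w\in A$, and put $g''=\max\{c(x,0):y^--r\le x\le-r\}$. Let $y-x\ge r$ and $y'=y+y^-(T_y\w)$. If $x\le y'-r$, then $c(x,y)\le g'_x(y'-x)+g''_y$. Otherwise $c(x,y)\le g''_y$. Hence $g'+g''$ is a gauge.

Suppose $m=\infty$, and let $\gamma$ be a path from $0$ to $y$. For each $i$ with $y_{i+J}\le y$, consider the part of $\gamma$ from its first entrance to $[y_i+r,\infty)$ until its first entrance to $[y_{i+J}-2r,\infty)$. By the definition of $A$, this part costs at least $\zeta_i-2K$. Each step of $\gamma$ lies in at most $J$ such parts. So $\sum_{i:y_{i+J}\le y}\zeta_i\le Jc(\gamma)+2Ky$, and $c(0,y)/y\to\infty$.

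The same dichotomy holds for $u=-1$. If neither direction has a gauge, (C) holds. Otherwise (A) holds, with $\cK$ a half-line or $\R$. To get (B), take $K$ with $\P\{\max_{0\le x<R}g^0_x\le K\}>0$. By the ergodic theorem, the gaps in $B_{Rn}$ between blocks of $R$ consecutive sites with $g^0\le K$ are $o(n)$. A self-avoiding path with $\e n$ steps spans an interval of length at least $\e n$. So it crosses such a block, and must visit it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} applies in case (a) by Lemma \ref{one}, and in case (b) by Lemma \ref{iid}. In case (c), Lemma \ref{L1} gives (A), and Lemma \ref{urn} with $k=d_*$ gives (B). Here we use the following when $d_*=d-1$: some linear form is positive on $\cR\setminus\{0\}$, so a self-avoiding path with $\e n$ steps has diameter at least $\e n/C$.

Apply \eqref{free} to a countable dense set of continuous functions that depend on finitely many steps. Taking $f=0$ shows that $H\not\equiv\infty$. Both sides of \eqref{free} are $1$-Lipschitz in $f$, so almost surely \eqref{free} holds for all continuous $f$ on $\Omega\times\cR^\N$. By \cite[Theorem 4.5.3]{DZ}, this implies the large deviation upper bound on compact sets with the conjugate rate $H^{**}$. All closed sets are compact here. Finally $\inf_OH=\inf_OH^{**}$ for open $O$, so Theorem \ref{lower} is the matching lower bound.
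\end{proof}

\begin{proof}[Proof of Theorem \ref{level1}]
The lower bound follows from Theorem \ref{lower} by contraction. The function $I$ is convex and lower semicontinuous, and its conjugate at $h\in\R^d$ is $H^*(f)$ with $f=h\cdot z_1$. So for the upper bound it suffices to prove \eqref{free} for these $f$.

We use the notation of Section \ref{s:upper}. Since $\ell=1$, adding the same constant to $f$ and $\lambda$ does not change $w$, so $f$ need not be nonnegative. Fix $\e\in(0,1/2)$, and take $K$ from Lemma \ref{urn} with $k=d-1$. Condition (A) holds with $\cK=\cK_\cR$. So \eqref{exit} and Lemma \ref{p2p} give, uniformly over exits $x$ and $j\ge0$,
\begin{equation}\label{exit2}
\cZ_j(0,x)\le e^{L\e n+o(j+n)} .
\end{equation}

Suppose $H^*(f)\ge0$, so that $\lambda>0$. Split an $n$-step path at its last exit, as before. By Lemma \ref{urn} the second part has diameter at most $\e n+R$. The possible second parts of a given length therefore have total weight at most $e^{|h|(\e n+R)}$. Together with \eqref{exit2}, this gives $E_0^\w[e^{h\cdot X_n-\lambda n}]\le e^{C\e n+o(n)}$.

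Suppose $H^*(f)<0$, and take $H^*(f)<\lambda<\lambda'<0$. Let $\tau$ be the first time $j\ge n$ at which $X_j$ is an exit. By ellipticity the walk leaves every finite set. So Lemma \ref{urn} gives $\tau<\infty$ and $|X_\tau-X_n|\le\e n+R$. Since $-\lambda'n\le-\lambda'\tau$,
\[
E_0^\w[e^{h\cdot X_n-\lambda'n}]\le e^{|h|(\e n+R)}\sum_{j\ge n}e^{-(\lambda'-\lambda)j}\sum_{\text{exits }x\in B_{2Rn}}\cZ_j(0,x)\le e^{C\e n+o(n)} .
\]
In both cases, let $\e\to0$ and then let $\lambda$ and $\lambda'$ decrease to $H^*(f)$.
\end{proof}

\begin{remark}
Conditions (A) and (B) also cover the class $\mathcal L$ of \cite{RSY}. Membership in $\mathcal L$ means that $W\in L^1$ and that, almost surely for $z\in\cR\setminus\{0\}$,
\[
\lim_{\delta\to0}\varlimsup_{n\to\infty}\max_{x\in D_n}n^{-1}\sum_{0\le i\le\delta n}W_{x+iz}=0 .
\]
Lemma \ref{L1} gives (A). For small $\delta$, from any $x\in D_n$ one can reach all sites $x+\sum m_jb_j$ with $0\le m_j\le\delta n$ at cost at most $\e n$. For large $K$, the ergodic theorem shows that one of them has $g^0\le K$.
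\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

We build the environment from a height function $\phi$ that is expensive to descend, and reward the walk for climbing. At some time scales the origin is close to a high peak, and at others it is not.

For $\phi:\Z^d\to[0,\infty)$ write $\Delta(x,z)=\phi(x+z)-\phi(x)$ and $|\nabla\phi|(x)=\max_{z\in\cR}|\Delta(x,z)|$. Call $\phi$ \emph{viable} if for each $x$ there is $z\in\cR$ with $\Delta(x,z)\ge-1$. A pointwise maximum of viable functions is viable, and $|\nabla\max_i\phi_i|\le\max_i|\nabla\phi_i|$. The \emph{descent} of $\phi$ along a path is the sum of the negative parts $\Delta^-$ over its steps. The next lemma, which constructs one peak, is proved in Appendix \ref{a:peak}.

\begin{lemma}\label{peak}
Let $d\ge2$, $k\in\{d-1,d_*\}$ and $G\notin L^{k,1}$. There is an integer $C_0\ge R$, depending only on $\cR$, with the following property. Given $\beta,h\in\N$, $\rho\ge R$ and $\eta>0$, for all large $n$ there is a viable $\psi$, supported in $B_{C_0\beta n}$, such that:
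\begin{itemize}
\item[(i)] At most $\eta n^d$ sites lie within distance $\rho$ of the support of $\psi$.
\item[(ii)] For all $t\ge0$, $|\{x:|\nabla\psi|(x)>t\}|\le\eta n^dP\{G>2t\}$.
\item[(iii)] From each of at least $n^d/C_0$ sites there is a path in $B_{C_0n}$, with at most $C_0n$ steps, such that the following holds for every $\phi':\Z^d\to[0,h]$. Along this path, $\max(\psi,\phi')$ has descent at most $n$ and has at least $n$ increments equal to $\beta$.
\end{itemize}
If $\cR=\{\pm e_1,\dots,\pm e_d\}$ and $k=d-1$, we can also arrange that:
\begin{itemize}
\item[(iv)] The paths in {\rm(iii)} use only the steps $e_1,\dots,e_d$, the $n$ increments $\beta$ occur at steps $e_1$, and $\max\{\psi(x+e_2),\psi(x-e_2)\}\ge\psi(x)$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $k=d_*$, and fix $\beta$ with $(\beta-1)/C_0>1+2\log|\cR|$. We define $\psi_m$ and $n_m$ inductively, with $n_0=0$. Let $h_m\ge h_{m-1}$ be a positive integer that bounds $\psi_1,\dots,\psi_{m-1}$. Put $N_m=mh_m+C_0n_{m-1}$ and $\rho_m=RN_m$. Take $\psi_m$ from Lemma \ref{peak} with $h=h_m$, $\rho=\rho_m$, $\eta=2^{-m}$ and $n=n_m>2n_{m-1}$. Choose a prime $P_m\in[4C_0\beta n_m,8C_0\beta n_m]$. These primes are distinct.

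Let $U_m$ be independent and uniform on $(\Z/P_m\Z)^d$, and define
\[
\phi_m(x)=\max\{\psi_m(y):y\equiv x+U_m\bmod P_m\},\qquad\phi=\max_m\phi_m .
\]
By (i) and the Borel--Cantelli lemma, almost surely $\phi_m=0$ on $B_{\rho_m}$ for all large $m$. So $\phi$ is finite and viable, and for large $m$,
\begin{equation}\label{local}
\phi=\max_{j<m}\phi_j\le h_m\quad\text{on }B_{\rho_m}.
\end{equation}
By (ii), $\P\{|\nabla\phi|(0)>t\}\le P\{G>2t\}$. By the Chinese remainder theorem, translations act ergodically on $\prod_m(\Z/P_m\Z)^d$. Hence $\phi$ is a stationary ergodic field.

Define
\[
\pi_{x,x+z}=e^{-\Delta(x,z)^-}/s_x,
\]
where the normalizing constant $s_x$ lies in $[e^{-1},|\cR|]$ by viability. Mark the step $(x,z)$ if $\Delta(x,z)\ge\beta$. Let $\P$ be the law of the transition probabilities and marks on $\Omega=(\mathcal P\times\{0,1\}^\cR)^{\Z^d}$. Then \eqref{ell} holds. Also $W\le|\nabla\phi|(0)+\log|\cR|$, which gives the tail bound. Let $f(\w,z)=\beta\one\{(0,z)\text{ is marked}\}$, a continuous function, and put
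\[
\Lambda_N=N^{-1}\log E_0^\w\big[e^{NR_N(f)}\big].
\]

At each step, $f+\log\pi\le\Delta+1$. Sum this along paths with $N_m$ steps and use \eqref{local}. We get $\Lambda_{N_m}\le1+\log|\cR|+1/m$ for large $m$.

On the other hand, the events that $U_m$ is congruent to one of the sites in (iii) are independent, and their probabilities are bounded below. So infinitely many of them occur. For such a large $m$, translate the path in (iii) to start at $0$. It has $N\in[n_m,C_0n_m]$ steps, so it lies in $B_{\rho_{m+1}}$, where $\phi=\max(\phi_m,\max_{j<m}\phi_j)$. This path alone gives
\[
\Lambda_N\ge\frac{\beta n_m-n_m}N-\log|\cR|\ge\frac{\beta-1}{C_0}-\log|\cR| .
\]
By the choice of $\beta$, $\Lambda_N$ almost surely does not converge. An LDP at level 2 or 3 would force it to converge, by Varadhan's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Construct $\phi$ in the same way, with $k=d-1$ and with property (iv). Now let $\Omega=\mathcal P^{\Z^d}$ and
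\[
\pi_{x,x+z}=\exp\{-(\Delta(x,z)-\beta\one\{z=e_1\})^-\}/s_x .
\]
The last part of (iv) passes to maxima, so $1\le s_x\le2d$. We have $W\le|\nabla\phi|(0)+\beta+\log2d$, which gives the tail bound. Take $f=\beta z\cdot e_1$. Every step satisfies $f+\log\pi\le\Delta$. A step $z\ne-e_1$ satisfies $f+\log\pi\ge\min(\Delta,\beta\one\{z=e_1\})-\log2d$. So both estimates on $\Lambda_N$ remain valid. Thus $N^{-1}\log E_0^\w[e^{\beta X_N\cdot e_1}]$ does not converge, and there is no level 1 LDP.
\end{proof}

\appendix

\section{Proof of Lemma \ref{iid}}\label{a:iid}

Fix a unit vector $u\in\cK_\cR$, and take $\theta,r,\rho$ from Lemma \ref{curves}. Define scales by
\[
\alpha_0=\max(\rho,R),\qquad\beta_k=320\,\theta^{-1}2^k\alpha_k,\qquad\alpha_{k+1}=100\beta_k .
\]
Then $\log\beta_k=O(k^2)$. For $K\in\N$ define
\[
E_0=\{x:W_x>K\},\qquad E_{k+1}=\{x\in E_k:\alpha_k<|x-y|\le10\beta_k\text{ for some }y\in E_k\},
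\]
and let $\cC_K=\{x:\dist(x,E_k)>\beta_k\text{ for all }k\ge0\}$. The sets $\cC_K$ increase with $K$.

\smallskip
\emph{Step 1: the sets $E_k$ are rare.} By the finite range of dependence, $\P\{F\subset E_0\}\le p^{|F|}$ for finite $F$, where $p=\P\{W>K\}^{1/C}\to0$ as $K\to\infty$. If $x\in E_k$, then $E_0$ contains a witness set of $2^k$ sites within distance $\sum_{j<k}10\beta_j\le\alpha_k/5$ of $x$. This follows by induction, since the witness sets of two sites more than $\alpha_k$ apart are disjoint. The number $n_k$ of possible witness sets satisfies $n_0=1$ and $n_{k+1}\le(30\beta_k)^dn_k^2$. So $n_k\le C^{2^k}$, and
\begin{equation}\label{rare}
\P\{0\in E_k\}\le(Cp)^{2^k}.
\end{equation}
In particular $\P\{0\in\cC_K\}\to1$ as $K\to\infty$.

\smallskip
\emph{Step 2: a gauge.} Let $x,y\in\cC_K$ and $y-x=lu'$, with $l=|y-x|\ge r$ and $|u'-u|<\theta/2$. Since $d\ge2$, there is a unit vector $e\perp u'$. By downward induction on $k$ we construct curves $\sigma_k(t)=x+tu'+\psi_k(t)e$, $0\le t\le l$, with
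\[
\psi_k(0)=\psi_k(l)=0,\qquad\mathrm{Lip}(\psi_k)\le\theta2^{-k-1},\qquad\dist(\sigma_k,E_k)>\alpha_k .
\]
When $\beta_k\ge l+\alpha_k$ we can take $\psi_k=0$, because $x\in\cC_K$. Given $\psi_{k+1}$, put
\[
J=\{s:\dist(\sigma_{k+1}(s),E_k)\le\alpha_k\},\qquad\chi(t)=20\alpha_k\big(1-4\dist(t,J)/\beta_k\big)^+,
\]
with $\chi=0$ if $J$ is empty, and let $\psi_k=\psi_{k+1}+\chi$. Then $\mathrm{Lip}(\chi)\le\theta2^{-k-2}$. The curve $\sigma_{k+1}$ is $2$-Lipschitz and its endpoints are more than $\beta_k$ away from $E_k$. So $J$ is at distance at least $\beta_k/4$ from $0$ and $l$, and $\chi$ vanishes there.

Suppose that $|\sigma_k(t)-v|\le\alpha_k$ for some $v\in E_k$. Then $\chi(t)>0$, since $\chi(t)=0$ would imply $t\in J$. So there are $s\in J$ and $v'\in E_k$ with $|s-t|<\beta_k/4$ and $|\sigma_{k+1}(s)-v'|\le\alpha_k$. By the induction hypothesis $v'\notin E_{k+1}$. Since $|v-v'|\le22\alpha_k+\beta_k/2\le10\beta_k$, it follows that $|v-v'|\le\alpha_k$. Hence $|\sigma_k(t)-\sigma_{k+1}(s)|\le3\alpha_k$.

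The $u'$-component of this inequality gives $|t-s|\le3\alpha_k$, and therefore $\chi(t)\ge10\alpha_k$. But then the $e$-component of $\sigma_k(t)-\sigma_{k+1}(s)$ is at least $7\alpha_k$, a contradiction. This completes the induction.

Along $\sigma_0$ we have $\widetilde W\le1+K$ and $|\sigma_0'-u|\le\theta$. By Lemma \ref{curves}, $c(x,y)\le C(1+K)l$. So $g=C(1+\min\{K:0\in\cC_K\})$ is a gauge for $u$, and (A) holds with $\cK=\cK_\cR$.

\smallskip
\emph{Step 3: long paths meet $\cC_K$.} Take $u_0=u$ and $g^0=g$. Fix $K$ so that $Cp\le1/2$ in \eqref{rare}. We claim that a path with diameter at least $\alpha_k$ and distance more than $\beta_k$ from $E_k$ contains a site $x$ with $\dist(x,E_j)>\beta_j$ for all $j\le k$.

This is clear for $k=0$. Let $\gamma$ satisfy the assumptions for $k+1$. It suffices to find a subpath that satisfies them for $k$. If $\gamma$ itself does not, then it comes within $\beta_k$ of some $v\in E_k$, and $v\notin E_{k+1}$. So $E_k$ has no point $y$ with $\alpha_k<|y-v|\le10\beta_k$. Since $\gamma$ has diameter at least $100\beta_k$, it crosses the annulus $3\beta_k\le|x-v|\le8\beta_k$. The crossing has diameter at least $5\beta_k-2R\ge\alpha_k$ and is more than $\beta_k$ away from $E_k$. This proves the claim.

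Let $k(n)$ be the largest $k$ with $\alpha_k\le n^{1/(2d)}$. Then $k(n)\ge C^{-1}\sqrt{\log n}$. By \eqref{rare}, the probability that $\dist(B_{Rn},E_j)\le\beta_j$ for some $j\ge k(n)$ is at most
\[
C\sum_{j\ge k(n)}(n+\beta_j)^d\,2^{-2^j},
\]
which is summable in $n$. So almost surely this event fails for all large $n$. A self-avoiding path with $\e n$ steps has diameter at least $(\e n)^{1/d}/C$, which exceeds $\alpha_{k(n)}$ for large $n$. By the claim, such a path in $D_n$ meets $\cC_K$. Since $g^0\le C(1+K)$ on $\cC_K$, condition (B) follows. \qed

\section{Proof of Lemma \ref{peak}}\label{a:peak}

Choose a basis $b_1,\dots,b_d\in\cR$ of $\R^d$. Write $x=\sum x^ib_i$ and $x'=x-x^1b_1$, let $\|x\|^2=\sum(x^i)^2$, and put $R'=\max_{z\in\cR}\|z\|$. If $k=d$, then $d_*=d$, so some nontrivial sum of nonzero steps vanishes. In that case we choose $b_2$ so that there are $q\in\N$ and a path $\varrho$ from $0$ to $-qb_2$.

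In this appendix $C$ depends only on $\cR$. We choose parameters in the order $\e$, $Q$, $n$. The constants $M,M_1,M_2,M_3$ do not depend on $Q$ or $n$. Note that $P\{G>t\}>0$ for all $t$.

\smallskip
\emph{Step 1: the profile.} For $0<\e\le1/(4R')$ put $r(t)=\e P\{G>t/\e\}^{1/k}$. Since $\int_0^\infty r=\infty$, there is $M$ with $\int_0^Mr=3\beta$. Define
\[
\Phi(s)=\int_0^M(r(t)-s)^+\,dt,\qquad s\ge0 .
\]
Then $\Phi$ is nonincreasing, $\Phi(0)=3\beta$, and $\Phi=0$ on $[\e,\infty)$. Moreover $\Phi$ is $M$-Lipschitz, and it is $t$-Lipschitz on $[r(t),\infty)$.

\smallskip
\emph{Step 2: the peak.} If $k=d-1$, define the ridge
\[
\psi_1(x)=\big(\min\{\beta x^1,3\beta n-x^1\}-3\beta n+n\Phi(\|x'\|/n)\big)^+ .
\]
It vanishes unless $0<x^1<3\beta n$ and $\|x'\|<\e n$. It is viable, because a step $b_1$ lowers it by at most $1$.

If $k=d$, let $L$ be an integer larger than $\max_{x\in\varrho}|x^1|$. Put $J=\lceil\e n/(2L)\rceil+1$, $o=2LJb_1$ and $D=MR'^2$, and define
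\[
\psi_1(x)=n\Phi\big(n^{-1}\sqrt{\|x-o\|^2+D^2}\big).
\]
This vanishes unless $\|x-o\|<\e n$. Since $0$ is in the convex hull of $\cR$, each $x$ has a step $z$ with $\sum_iz^i(x-o)^i\le0$. That step lowers $\psi_1$ by at most $MR'^2/(2D)<1$, so $\psi_1$ is viable.

In both cases $\psi_1=0$ on $\{x^1\le0\}$. For large $n$, at most $C\beta\e^kn^d$ sites lie within distance $\rho$ of its support. We have $|\nabla\psi_1|\le R'(\beta+M)$ everywhere. For $t'<M$, the inequality $|\nabla\psi_1|(x)>R'(\beta+t')$ forces $\|x'\|$, respectively $\|x-o\|$, to be less than $nr(t')+R'$. Once $nr(M)\ge R'$, it therefore holds for at most $C\beta n^dr(t')^k$ sites. Take $t'=t/(2R')$. For $t\ge2R'\beta$ we obtain
\[
|\{x:|\nabla\psi_1|(x)>t\}|\le C\beta\e^kn^dP\{G>2t\}.
\]
For smaller $t$ we use the bound on the support. Fix $\e$ so that $C\beta\e^k\le\frac\eta2P\{G>4R'\beta\}$. Then $\psi_1$ satisfies (i) and (ii) with $\eta/2$.

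\smallskip
\emph{Step 3: the climb.} We raise $\psi_1$ by at most $M_1$ on a set $\Pi\subset\{0\}\cup\{x^1>0\}$ of at most $Cn$ sites. The result $\psi_2$ will be viable and satisfy $\psi_2(0)\ge h$. There will be a path from $0$, with at most $Cn$ steps, along which $\psi_2$ is nondecreasing and has at least $n$ increments $\beta$.

If $k=d-1$, we have $\psi_1(jb_1)=\beta j$ for $0\le j\le3n/2$. Set $\psi_2=\max(\psi_1,h)$ on $\Pi=\{jb_1:0\le j\le h\}$, and use the straight path with $\lfloor3n/2\rfloor$ steps $b_1$.

If $k=d$, the path has to be folded. Put $y_j=2Ljb_1$ and $v_j=\lfloor\psi_1(y_j)/(q\beta)\rfloor$ for $0\le j\le J$, and let $l_j=v_{j+1}-v_j$. Then $0\le l_j\le2LM+1$ and $v_0=v_1=0$. For large $n$ we also have $n\le qv_J\le3n$, because $3\beta n-MD\le\psi_1(o)\le3\beta n$. Join $y_j$ to $y_{j+1}$ by
\[
ql_j\text{ steps }b_2,\qquad L\text{ steps }b_1,\qquad l_j\text{ copies of }\varrho,\qquad L\text{ steps }b_1 .
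\]
Give $y_j$ the level $q\beta v_j$. Let the level rise by $\beta$ at each of the first $ql_j$ steps, and then stay at $q\beta v_{j+1}$. The sites after these $ql_j$ steps and before $y_{j+1}$ have first coordinate strictly between $2Lj$ and $2L(j+1)$. So each site receives only one level. From $y_J$, continue at constant level with $L$ steps $b_1$, followed by the loop made of $q$ steps $b_2$ and $\varrho$.

Let $\Pi$ be the set of sites visited. The path has at most $C(v_J+J)\le Cn$ steps, and $qv_J\ge n$ of them raise the level by $\beta$. Its $j$th piece stays within a distance of $y_j$ that does not depend on $n$. Hence on $\Pi$ the level differs from $\psi_1$ by at most a constant $M_2$. Set $\psi_2$ equal to the level plus $h+M_2$ on $\Pi$. Then $\psi_2$ is viable on $\Pi$ by following the path, and off $\Pi$ because $\psi_2\ge\psi_1$.

\smallskip
\emph{Step 4: the approach.} For $Q\in\N$ let
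\[
\cT=\Big\{-\sum_it_ib_i:\ t_i\in\{0,\dots,n\},\text{ and at most one $t_i$ is not divisible by }Q\Big\}.
\]
Put $\psi=h$ on $\cT\setminus\{0\}$ and $\psi=\psi_2$ elsewhere. From each site of $\cT\setminus\{0\}$, some step $b_i$ stays in $\cT$. So $\psi$ is viable, and each site of $\cT$ is joined to $0$ inside $\cT$ in at most $dn$ steps.

The semigroup $\cG_+$ meets every coset of the finite-index subgroup $Q\sum_i\Z b_i$. So from any site with all coordinates in $[-3n/4,-n/4]$, one reaches $\cT$ in a number of steps bounded in terms of $Q$. There are at least $n^d/C$ such sites. On this initial piece $\psi\le h$, so the descent of $\max(\psi,\phi')$ is at most $n$ for large $n$. Then follow $\cT$ to $0$, and continue along the path of Step 3. On these two parts $\psi$ is nondecreasing and at least $h$. This proves (iii).

We have $|\nabla\psi|\le M_3$ everywhere, and $|\nabla\psi|=|\nabla\psi_1|$ at distance more than $R$ from $\cT\cup\Pi$. At most $C\rho^d(n^dQ^{1-d}+n)$ sites lie within distance $\rho$ of $\cT\cup\Pi$. Since $d\ge2$, we can choose $Q$ and then $n$ so large that this number is at most $\frac\eta2n^dP\{G>2M_3\}$. Together with Step 2, this proves (i) and (ii).

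\smallskip
\emph{Step 5: nearest-neighbor steps.} For (iv), take $b_i=e_i$ and use only positive steps on the initial piece. Carry out the construction with $\eta/2$, and replace $\psi(x)$ by $\max\{\psi(x),\psi(x-e_2)\}$. The new function does not decrease along at least one of the steps $\pm e_2$ from any site. It satisfies (i) and (ii). It agrees with $\psi$ on $\cT$ and on the axis $\Z_+e_1$, and it is at most $h$ on $\{x^1\le0\}$. So (iii) is preserved. \qed

\end{document}
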